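\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ann}{Ann}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Almost commuting matrices: a short proof]{A short proof of the Elek--Grabowski theorem on almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

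\begin{abstract}
Elek and Grabowski proved that unitary or self-adjoint matrices whose commutators have small normalised rank can be made to commute by perturbations of small normalised rank. We give a short proof of this, and of their more general theorem on tuples closed under adjoints. Apart from linear algebra and an ultrafilter, it uses only Hilbert's basis theorem and the classical Nullstellensatz.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Must matrices with small commutators lie near commuting matrices? The answer depends on the metric and on the class of matrices. For the operator norm the question was raised by Halmos~\cite{Hal}. Lin~\cite{Lin} answered it positively for pairs of self-adjoint contractions, whereas Voiculescu~\cite{Voi} had found counterexamples among pairs of unitaries. There are positive answers for the normalised Hilbert--Schmidt norm (see e.g.~\cite{Gle}) and, by work of Arzhantseva and P\u{a}unescu~\cite{AP1}, for permutations with the Hamming distance.

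This note concerns the rank metric. For an operator $T$ on a complex vector space of dimension $d$, put
$$
\rank(T):=\frac{\dim\im(T)}{d},
$$
with $\rank(T):=0$ if $d=0$. We write $[S,T]=ST-TS$. We will give a new proof of the following result.

\begin{theorem}[Elek and Grabowski \cite{EG}]\label{tmain}
Given $\eps>0$ and $n\ge1$, there is $\delta>0$ with the following property. Let $A_1,\dots,A_n$ be complex square matrices of any common size, each unitary or self-adjoint, with $\rank([A_i,A_j])\le\delta$ for all $i,j$. Then there are commuting matrices $B_1,\dots,B_n$ with $\rank(A_i-B_i)\le\eps$ for all $i$.
\end{theorem}

We also prove the more general statement from~\cite{EG}, which is Theorem~\ref{tgen} below. For the wider theory of stability in the rank metric, see Bauer, Blachar and Greenfeld~\cite{BBG}.

The only earlier proof known to us is the original one. It fills most of the space with copies of ``balls'' in many different quotients of a polynomial ring. To control all these quotients at once, it uses the effective Nullstellensatz, Macaulay's theorem on Hilbert functions, and a positivity argument which excludes nilpotents. The balls are then packed by an Ornstein--Weiss procedure on many scales. Our proof needs none of these four ingredients. Its main point is that, for a suitably chosen worst counterexample, copies of \emph{one} ball in \emph{one} integral domain suffice.

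This reduction (Lemma~\ref{extremal}) is the new step. It is modelled on the classical proof that a maximal annihilator is prime \cite[Theorem~6.1]{Mat}. The other two steps adapt known ideas, and we prove them in full. Diagonalising multiplication on a ball by evaluating at points (Proposition~\ref{interp}) is an idea from \cite[Section~3]{EG}. Tiling with a single tile (Lemma~\ref{tiling}) is a form of the \emph{linear monotiling} of Bachner~\cite{Bac}, who used it to prove that the linear sofic representations of a finitely generated amenable domain are all conjugate, and to study weak stability. It rests on the theory of locally linearly dependent operators of Amitsur, Bre\v{s}ar, Meshulam and \v{S}emrl~\cite{Ami,BS,MS}. Ultraproducts are a standard setting for such questions; see~\cite{AP1,AP2}.

\begin{remark}
Theorem~\ref{tmain} asserts no explicit dependence of $\delta$ on $\eps$, and our proof gives none. One could in principle be extracted from the argument in~\cite{EG}. As in that paper, the $B_i$ are not claimed to be unitary or self-adjoint.
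\end{remark}

\section{The plan of the proof and the general statement}

Informally, the argument runs as follows. Among sequences of tuples whose commutators tend to zero, consider those which stay as far as possible from commuting tuples. Among these, choose one which asymptotically satisfies a maximal set of polynomial equations.

The kernel of any polynomial in the matrices is almost invariant. Since we can take adjoints, so is its orthogonal complement. If the kernel occupies a positive proportion of the space, then compressing to it gives an equally bad sequence on which that polynomial vanishes. By maximality, every polynomial therefore has asymptotic rank $0$ or $1$.

Consequently the equations form a prime ideal, and a greedy procedure tiles almost all of the space with copies of any given ball in the quotient ring. We take a ball with small boundary. In a Lagrange interpolation basis of that ball, all the matrices are diagonal up to errors of small rank.

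\subsection*{Definitions and the general statement}

A \emph{tuple} is a sequence $\cA=(A_1,\dots,A_n)$ of operators on a finite-dimensional complex Hilbert space. Following~\cite{EG}, we call it \emph{$\delta$-commuting} if $\rank([A_i,A_j])\le\delta$ for all $i,j$, and \emph{$*$-closed} if every $A_i^*$ belongs to $\{A_1,\dots,A_n\}$. Put
$$
\dist(\cA):=\min_{(B_1,\dots,B_n)}\ \max_i\ \rank(A_i-B_i)\in[0,1],
$$
where the minimum is over commuting tuples on the same space.

\begin{theorem}[\cite{EG}]\label{tgen}
Given $\eps>0$ and $n\ge1$, there is $\delta>0$ such that $\dist(\cA)\le\eps$ for every $*$-closed $\delta$-commuting tuple $\cA$ of length $n$.
\end{theorem}

To deduce Theorem~\ref{tmain}, note that $[U^*,T]=-U^*[U,T]U^*$ when $U$ is unitary. So the rank of a commutator is unchanged when a unitary or self-adjoint entry is replaced by its adjoint. Under the hypotheses of Theorem~\ref{tmain}, the $*$-closed tuple $(A_1,\dots,A_n,A_1^*,\dots,A_n^*)$ is thus $\delta$-commuting, and Theorem~\ref{tgen} for length $2n$ applies to it.

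The length $n$ is fixed from here on.

\section{Commutative algebra preliminaries}

Let $K$ be an algebraically closed field and let $K[X]:=K[X_1,\dots,X_n]$. We use two theorems of Hilbert (see e.g.~\cite{Mat}). By the \emph{basis theorem}, every nonempty family of ideals of $K[X]$ has a maximal member. By the \emph{Nullstellensatz}, a polynomial which vanishes on the zero set $Z\subset K^n$ of a prime ideal $\fp$ belongs to $\fp$.

\begin{proposition}\label{interp}
Let $\fp\subset K[X]$ be a prime ideal and let $\eps>0$. There are $m\ge1$, polynomials $f_1,\dots,f_m$ which are linearly independent modulo $\fp$, and scalars $\lambda_{ij}\in K$, such that the elements
$$
(X_i-\lambda_{ij})f_j\qquad(1\le i\le n,\ 1\le j\le m)
$$
span a subspace of $K[X]/\fp$ of dimension at most $\eps m$.
\end{proposition}

\begin{proof}
By the Nullstellensatz we may regard $K[X]/\fp$ as a ring of functions on $Z$. Let $F_r$ be the subspace given by polynomials of degree at most $r$. As $1\le\dim F_r\le(r+1)^n$, these dimensions do not grow exponentially, so $\dim F_{r+1}\le(1+\eps)\dim F_r$ for some $r$. Put $m:=\dim F_r$.

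Evaluations at points of $Z$ span the dual of $F_r$. Choose $z_1,\dots,z_m\in Z$ whose evaluations form a basis, let $f_1,\dots,f_m\in F_r$ be the dual basis, and let $\lambda_{ij}$ be the $i$-th coordinate of $z_j$. Each $(X_i-\lambda_{ij})f_j$ vanishes at all of $z_1,\dots,z_m$, that is, it lies in the kernel of the evaluation map $F_{r+1}\to K^m$. This map is onto, so its kernel has dimension $\dim F_{r+1}-m\le\eps m$.
\end{proof}

\section{Proof of Theorem~\ref{tgen}}

We need two lemmas. The first provides the tiling.

\begin{lemma}\label{tiling}
Let $T_1,\dots,T_m$, where $m\ge1$, be operators on a finite-dimensional complex vector space $V$. For $c\in\C^m$ put $T_c:=\sum_jc_jT_j$, and suppose that $\dim\ker T_c\le s$ for all $c\ne0$. Then there are $q\ge0$ and $v_1,\dots,v_q\in V$ such that the $mq$ vectors $T_jv_l$ are linearly independent and span a subspace $W$ of codimension at most $s+m$.
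\end{lemma}

\begin{proof}
Take $v_1,\dots,v_q$ with the vectors $T_jv_l$ independent and $q$ as large as possible, and let $W$ be the span of these vectors. For $v\in V$ define
$$
L_v\colon\C^m\to V/W,\qquad L_v(c):=T_cv+W.
$$
By the maximality of $q$, no $L_v$ is injective. Fix $v$ for which $\rho:=\dim\im L_v$ is largest, and fix a nonzero $c\in\ker L_v$.

We claim that $L_u(c)\in\im L_v$ for all $u\in V$. Suppose this fails for some $u$, and choose a basis $L_v(b_1),\dots,L_v(b_\rho)$ of $\im L_v$. The vectors
$$
L_{v+tu}(b_1),\ \dots,\ L_{v+tu}(b_\rho),\ L_u(c)
$$
are independent for $t=0$, hence also for small $t\ne0$. For such $t$ they all lie in $\im L_{v+tu}$, because $L_{v+tu}(c)=tL_u(c)$. This contradicts the choice of $v$.

By the claim, $\dim V-s\le\dim\im T_c\le\dim W+\rho\le\dim W+m$.
\end{proof}

For the second lemma, fix a non-principal ultrafilter $\omega$ on the positive integers. All limits in $k$, and the words ``almost all $k$'', refer to $\omega$. Let $K$ be the field of complex sequences $(a^{(k)})$ modulo equality for almost all $k$. It is algebraically closed, since a monic equation can be solved for each $k$ separately.

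Let $V_k$ be Hilbert spaces of finite dimensions $d_k$, with $d_k>0$ for almost all $k$. Their \emph{rank ultraproduct} is the $K$-algebra
$$
\cM:=\prod_k\operatorname{End}(V_k)\Big/\big\{(T^{(k)}):\lim\rank(T^{(k)})=0\big\}.
$$
Adjoints and the function $\rank(T):=\lim\rank(T^{(k)})$ are well defined on $\cM$.

An \emph{asymptotic tuple} $\bA$ is a sequence of $*$-closed tuples $\cA^{(k)}=(A_1^{(k)},\dots,A_n^{(k)})$ on such spaces $V_k$, whose classes $A_1,\dots,A_n\in\cM$ commute. It defines a homomorphism of $K$-algebras
$$
K[X]\to\cM,\qquad f\mapsto f(\bA):=f(A_1,\dots,A_n),
$$
whose kernel is a proper ideal, denoted $\Ann(\bA)$. We put $\dist(\bA):=\lim\dist(\cA^{(k)})$.

Theorem~\ref{tgen} says exactly that the number
$$
\theta:=\inf_{\delta>0}\ \sup\{\dist(\cA):\cA\text{ is $*$-closed and $\delta$-commuting}\}
$$
is zero. Every asymptotic tuple satisfies $\dist(\bA)\le\theta$, because for each $\delta>0$ almost all of its terms are $\delta$-commuting. Call $\bA$ \emph{extremal} if $\dist(\bA)=\theta$. Extremal asymptotic tuples exist: take $\cA^{(k)}$ to be $*$-closed and $\frac1k$-commuting with $\dist(\cA^{(k)})\ge\theta-\frac1k$.

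\begin{lemma}\label{extremal}
There is an extremal $\bA$ such that $\rank f(\bA)=1$ for every $f\in K[X]\setminus\Ann(\bA)$.
\end{lemma}

\begin{proof}
By the basis theorem, choose an extremal $\bA$ for which $\Ann(\bA)$ is maximal among the ideals arising from extremal asymptotic tuples. Suppose that $t:=1-\rank f(\bA)>0$. We must show that $f\in\Ann(\bA)$.

Let $(T^{(k)})$ represent $f(\bA)$. Let $P^{(k)}$ be the orthogonal projection onto $\ker T^{(k)}$, and put $Q^{(k)}:=1-P^{(k)}$. Since $T^{(k)}$ and $Q^{(k)}$ have the same kernel, $Q^{(k)}=S^{(k)}T^{(k)}$ for some $S^{(k)}$. The classes $P,Q,S\in\cM$ satisfy $\rank(P)=t$, $f(\bA)P=0$ and
$$
QA_iP=Sf(\bA)A_iP=SA_if(\bA)P=0\qquad\text{for all }i.
$$
By $*$-closedness, for each $i$ there is a $j$ with $(A_i^{(k)})^*=A_j^{(k)}$ for almost all $k$. Hence also $PA_iQ=(QA_jP)^*=0$. Thus $P$ and $Q$ commute with all the $A_i$, and
\begin{equation}\label{split}
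A_i=PA_iP+QA_iQ\qquad\text{in }\cM.
\end{equation}

Let $\bA'$ and $\bA''$ be the sequences of compressions of $\cA^{(k)}$ to $\im P^{(k)}$ and to $\im Q^{(k)}$, respectively. Their terms are $*$-closed. As $t>0$, the rank ultraproduct for the spaces $\im P^{(k)}$ is $P\cM P$, with ranks divided by $t$. So $\bA'$ is an asymptotic tuple, and $g(\bA')=g(\bA)P$ for all $g\in K[X]$. In particular,
\begin{equation}\label{ann}
\Ann(\bA')\supset\Ann(\bA)\cup\{f\}.
\end{equation}
In the same way, if $t<1$ then $\bA''$ is an asymptotic tuple, so $\dist(\bA'')\le\theta$.

For each $k$, approximate $\cA^{(k)}$ by the direct sum of commuting tuples nearest to its two compressions. By~\eqref{split}, in the limit this gives
$$
\theta=\dist(\bA)\le t\dist(\bA')+(1-t)\theta.
$$
This holds for $t=1$ too, since the relative dimension of the second block then tends to $0$. It follows that $\bA'$ is extremal. Now~\eqref{ann} and the choice of $\bA$ give $f\in\Ann(\bA')=\Ann(\bA)$.
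\end{proof}

\begin{proof}[Proof of Theorem~\ref{tgen}]
Let $\bA$ be as in Lemma~\ref{extremal} and fix $\eps>0$. It suffices to show that $\theta=\dist(\bA)\le\eps$. If $\lim d_k<\infty$, then almost all $\cA^{(k)}$ are commuting and $\dist(\bA)=0$. So assume that $\lim d_k=\infty$.

The ideal $\fp:=\Ann(\bA)$ is prime, because by Sylvester's inequality a product of two elements of $\cM$ of rank $1$ has rank $1$. Take $f_1,\dots,f_m$ and $\lambda_{ij}$ from Proposition~\ref{interp}, and take polynomials $g_1,\dots,g_h$, with $h\le\eps m$, whose span modulo $\fp$ contains every $(X_i-\lambda_{ij})f_j$. Choose sequences $(T_j^{(k)})$, $(G_a^{(k)})$ and $(\lambda_{ij}^{(k)})$ representing $f_j(\bA)$, $g_a(\bA)$ and $\lambda_{ij}$. Then
\begin{equation}\label{eigen}
\big(A_i^{(k)}-\lambda_{ij}^{(k)}\big)T_j^{(k)}\in E_{ij}^{(k)}+\operatorname{span}_\C\big\{G_1^{(k)},\dots,G_h^{(k)}\big\}
\end{equation}
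for some operators $E_{ij}^{(k)}$ with $\lim\rank(E_{ij}^{(k)})=0$.

For each $k$ choose a nonzero $c^{(k)}\in\C^m$ which maximises
$$
s_k:=\dim\ker\sum_jc_j^{(k)}T_j^{(k)}.
$$
Some fixed coordinate of $c^{(k)}$ is nonzero for almost all $k$, so the class $c\in K^m$ of this sequence is nonzero. Hence $\sum_jc_jf_j\notin\fp$, and Lemma~\ref{extremal} gives $\lim s_k/d_k=0$.

Now fix $k$. Lemma~\ref{tiling} yields $v_1,\dots,v_q\in V_k$ such that the $mq$ vectors $T_j^{(k)}v_l$ form a basis of a subspace $W$ of codimension at most $s_k+m$. Define $B_1,\dots,B_n$ to be zero on $W^\perp$, and on $W$ by
$$
B_i\,T_j^{(k)}v_l:=\lambda_{ij}^{(k)}\,T_j^{(k)}v_l.
$$
These operators are diagonal in a common basis, so they commute. By~\eqref{eigen}, the operator $A_i^{(k)}-B_i$ maps $W$ into
$$
\operatorname{span}\big\{G_a^{(k)}v_l:a\le h,\ l\le q\big\}+\sum_j\im E_{ij}^{(k)}.
$$
The first summand has dimension at most $hq\le\eps mq\le\eps d_k$. Therefore
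$$
\dist(\cA^{(k)})\le\eps+\sum_{i,j}\rank\big(E_{ij}^{(k)}\big)+\frac{s_k+m}{d_k}.
$$
Taking the limit gives $\dist(\bA)\le\eps$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item As in~\cite{EG}, the $B_i$ in both theorems can be taken simultaneously diagonalisable. Indeed, the proof works verbatim if $\dist$ denotes the distance to such tuples. They are closed under direct sums, and by the spectral theorem they include all commuting $*$-closed tuples.
\item It matters that polynomials have coefficients in $K$ rather than in $\C$. For $n=1$ and $A_1^{(k)}=k\cdot\mathrm{Id}$, every nonzero complex polynomial has asymptotic rank $1$, although $v$ and $A_1^{(k)}v$ are never independent. The field $K$ detects relations whose coefficients vary with $k$, and this is what gives $\lim s_k/d_k=0$ above.
\end{enumerate}
\end{remarks}

\end{document}
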